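\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\ft}{\mathsf{t}}
\newcommand{\sco}{\mathsf{s}}
\newcommand{\eff}{\widetilde{\mathsf{s}}}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}

\title[Distribution-free inference for SDE with mixed effects]{Distribution-free inference for SDE with mixed effects on a fixed time horizon}
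\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Incidental parameters, integration by parts, Riccati map, SDE with mixed effects, semiparametric efficiency.}

\begin{document}

\begin{abstract}
We study $N$ independent diffusions with fixed and random effects in both coefficients, sampled at high frequency on a fixed time interval. The joint law of the random effects and the initial value is unknown, and the drift may be unbounded. We show that every polynomial in an individual's drift coefficients has an unbiased estimator based on that individual's path, up to a common weight that is positive outside a finite set of coefficients. As a consequence, the law of the random effects is identified outside this set, and a ratio estimator of the fixed drift effects is $\sqrt N$-consistent and asymptotically normal. For random effects with a density bounded above and below on a known box, we attain the semiparametric efficiency bound. For bounded analytic coefficients we prove a dichotomy: either all moments of the drift coefficients have unbiased estimators with finite variance, or the mean vector already has none.
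\end{abstract}

\maketitle

\section{Introduction}

Stochastic differential equations (SDE) with mixed effects describe individuals who share a dynamic law but differ in its coefficients. They are used in pharmacokinetics, neuroscience and growth studies; see the survey \cite{Del21}. The number $N$ of individuals can be large, while the time $T$ for which each is followed is set by the experiment. The asymptotic theory for fixed $T$ has been built on parametric laws for the random effects, typically Gaussian in the drift and inverse gamma in the diffusion coefficient \cite{DD05,DGS13,DGL18,GSD20}. Delattre and Masuda \cite{DM25} recently admitted a general parametric law in the diffusion coefficient. This is possible because high-frequency data reveal that random effect for each individual. A bounded time interval never reveals the random effects in the drift, and their method still integrates these out against a Gaussian law. Methods for unspecified laws rest on estimates of the individual effects and let $T\to\infty$, except in additive models, where the problem is a deconvolution \cite{CGS13,DG16}.

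The question left by this literature is whether the drift can be learned at fixed $T$ when nothing is known about the random effects. They may be skewed or clustered, and they usually depend on the initial value, since the system was running before it was observed. This is an incidental parameter problem in the sense of Neyman and Scott \cite{NS48}. For panels with finitely many periods, the parametric rate and even identification can fail \cite{Cha10,Cha22}.

We show that the answer is positive throughout the model class of \cite{DM25} with smooth coefficients, whatever the number of random effects.
\begin{enumerate}
\item Up to a common weight, every polynomial in the drift coefficients of an individual is the expectation of a bounded Lipschitz functional of its path. The weight is positive outside an explicit finite set, and the law of the random effects is identified outside this set (Theorem \ref{thm:main}).
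\item A ratio of two sample means estimates the fixed drift effects at rate $\sqrt N$, with a normal limit (Theorem \ref{thm:ratio}). The random effects and the initial value may be arbitrarily dependent. Only local conditions are placed on the coefficients, so the Ornstein--Uhlenbeck model, which the theory of \cite{DM25} leaves out, is included.
\item Under a compactness condition on the random effects, the semiparametric efficiency bound is attained (Theorem \ref{thm:eff}).
\item For bounded analytic coefficients, an algebraic criterion decides whether the moments of the random coefficients have unbiased estimators (Theorem \ref{thm:mom}).
\end{enumerate}

The idea is as follows, for a unit diffusion coefficient. By It\^o's formula, the likelihood of a drift $b$ is an exponential function of $b'+b^2$, multiplied by a function of the terminal value $y$. Hence $b(y)$ and all polynomials in the coefficients of $b'+b^2$ can be produced by differentiating the likelihood with respect to the path. We prove that the Riccati map $b\mapsto b'+b^2$ is at most two-to-one on any finite-dimensional space of drifts, apart from finitely many points. This allows us to produce every polynomial, up to a common factor. Integration by parts then turns the derivatives into statistics.

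Section \ref{sec:setup} fixes the model and the assumptions. Section \ref{sec:main} constructs the estimators and states the results. Examples are in Section \ref{sec:ex}, and limitations are discussed in Section \ref{sec:disc}. All proofs are in Appendix \ref{sec:proofs}.

\section{Setup and assumptions}\label{sec:setup}

\subsection{Underlying dynamics}

Fix $T>0$. For $i\ge1$ and $t\in[0,T]$, let the scalar process $Y_i$ solve
\begin{equation}\label{eq:sde}
dY_i(t)=\tau_i\big\{\theta\cdot a_f(Y_i(t))+\al_i\cdot a_r(Y_i(t))\big\}dt+\sqrt{\tau_i}\,c(Y_i(t);\eta)\,dw_i(t).
\end{equation}
\begin{itemize}
\item The fixed effects are $\theta\in\R^{p_f}$ and $\eta\in\Theta_\eta$, where $\Theta_\eta$ is a compact convex subset of a Euclidean space. Their true values are $\theta_0$ and $\eta_0$.
\item The triples $(Y_i(0),\tau_i,\al_i)\in\R\times(0,\infty)\times\R^{p_r}$ are i.i.d.\ with an \emph{unknown law} $G$.
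\item The $w_i$ are independent standard Wiener processes, independent of these triples.
\item The functions $a=(a_f,a_r)$ and $c$ are known and locally Lipschitz, and the $Y_i$ do not explode on $[0,T]$ under the true parameter.
\end{itemize}
We observe $Y_{ij}:=Y_i(jh)$ for $1\le i\le N$ and $0\le j\le n$, where $h=T/n$.

\subsection{Basic notation}

\begin{itemize}
\item We put $p=p_f+p_r$, $\vp=(\theta,\al)\in\R^p$, $S=c^2$, $\Delta_jY_i=Y_{ij}-Y_{i,j-1}$ and $A^{\otimes2}=AA^\top$. The symbol $\lesssim$ denotes inequality up to a constant factor.
\item For $z=(y_0,\tau)$, we write $\pr^\eta_{z,\vp}$ and $\E^\eta_{z,\vp}$ for the law of one path $Y$ with these individual parameters and the corresponding expectation. We omit $\eta$ when it is fixed. Plain $\pr$ and $\E$ refer to $(\eta_0,\theta_0,G)$.
\item $J$ is a bounded open interval chosen by the statistician. An exploding path counts as a path that leaves $J$.
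\item $\mcb$ is the space of bounded Lipschitz functions $\psi(\tau,y(\cdot))$ on $[0,\infty)\times C[0,T]$ that vanish whenever $y(\cdot)$ is not contained in $J$. Its norm is the sum of the supremum norm and the Lipschitz constant.
\item We set $e=a/S$ and $e_\vp=\vp\cdot e$. The complex linear span of the components of $e$ on $J$ is denoted by $\mce$. A scale function $s_\vp$ is defined by $s_\vp'=\exp(-2\int e_\vp)$, and the \emph{Riccati map} is
\[
\vp\mapsto R_\vp:=e_\vp'+e_\vp^2 .
\]
\end{itemize}

\subsection{Assumptions}

Limits are taken as $N,n\to\infty$ with
\begin{equation}\label{eq:design}
\frac{N\log n}{n}\to0 .
\end{equation}
This includes the designs of \cite{DM25}, where $N\lesssim n^{\mathsf a}$ for some $\mathsf a<1$.

\begin{ass}[Local regularity]\label{A:reg}
The functions $a$ and $c$ are $C^\infty$, with $c>0$, on a neighborhood of $\overline J\times\Theta_\eta$. The $p$ components of $a$ are linearly independent on $J$.
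\end{ass}

\begin{ass}[Identifiability of $\eta$]\label{A:eta}
For $\eta\ne\eta_0$, the ratio $S(\cdot;\eta_0)/S(\cdot;\eta)$ is not constant on $J$. The constant $1$ and the components of $\p_\eta\log S(\cdot;\eta_0)$ are linearly independent on $J$.
\end{ass}

We call $\vp\in\R^p$ \emph{exceptional} if there is a function $f$ without zeros on $J$ such that
\begin{equation}\label{eq:exc}
f\in\mce,\qquad f'/f\in\mce,\qquad s_\vp f\in\mce .
\end{equation}
In particular, the scale function of an exceptional drift is a ratio of two elements of $\mce$. Let $\Ex_\eta$ be the set of exceptional points. We shall prove that it is finite.

\begin{ass}[Random effects]\label{A:G}
The variable $\Lambda:=(1+\tau_1)(1+|\al_1|)$ satisfies $\E[\Lambda^4]<\infty$, and $\pr[Y_1(0)\in J,\ (\theta_0,\al_1)\notin\Ex_{\eta_0}]>0$.
\end{ass}

\begin{rem}
Assumption \ref{A:eta} is void when $c$ has no unknown parameter. The condition involving $\Ex_{\eta_0}$ holds whenever $\pr[Y_1(0)\in J]>0$ and $\al_1$ has no atoms. It cannot be dropped (Section \ref{sec:tanh}). We do not center $\al_i$, so $\theta$ collects the coefficients that are common to all individuals. The mean of a random coefficient is a functional of $G$ and is treated in Section \ref{sec:mom}.
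\end{rem}

\section{Distribution-free inference}\label{sec:main}

\subsection{Unbiased functionals of a single path}

\begin{thm}\label{thm:main}
Let Assumption \ref{A:reg} hold and fix $\eta$.
\begin{enumerate}
\item The set $\Ex_\eta$ is finite.
\item There is a bounded continuous function $\rho(z,\vp)\ge0$, positive on $J\times(0,\infty)\times(\R^p\setminus\Ex_\eta)$, with the following property. For every polynomial $P$ on $\R^p$ there is $\psi_P\in\mcb$ such that
\begin{equation}\label{eq:main}
\E_{z,\vp}[\psi_P(\tau,Y)]=\rho(z,\vp)\,P(\vp)\qquad\text{for all }z\text{ and }\vp .
\end{equation}
\item If $(Y(0),\tau,\vp)$ has an arbitrary law $\Gamma$, then the law of the path determines the restriction of $\Gamma$ to $J\times(0,\infty)\times(\R^p\setminus\Ex_\eta)$.
\end{enumerate}
\end{thm}

The horizon $T$ can be arbitrarily short. By (3), the whole of $G$ is identified if, for instance, $Y_1(0)\in J$ a.s.\ and $\al_1$ has no atoms.

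Let $\psi_1^\eta$ correspond to $P=1$, and let the vector $\psi_\theta^\eta$ correspond to the first $p_f$ coordinate functions. Neither functional involves the value of $\theta$. We multiply both by one positive constant so that $\Psi^\eta:=(\psi^\eta_1,\psi^\eta_\theta)$ has norm at most one. Then
\begin{equation}\label{eq:moment}
\E^\eta_{z,(\theta,\al)}\big[\psi_\theta^\eta-\theta\,\psi_1^\eta\big]=0\qquad\text{for all }z,\theta,\al .
\end{equation}
This estimating equation is linear in $\theta$ and free of the random effects.

\subsection{Fixed effects: a ratio estimator}

To use \eqref{eq:moment} we need estimates of $\eta$ and $\tau_i$. Reserve the first
\[
N_0:=\big\lceil\sqrt N+N(N/n)^{1/4}\big\rceil=o(N)
\]
individuals as a pilot sample. Fix $\omega\in C^\infty(\R)$ that is positive on $J$ and zero elsewhere. For $f$ in the Sobolev space $H^3(J)$, put
\[
O_i(f)=h\sum_{j=1}^n(\omega f)(Y_{i,j-1}),\qquad
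Q_i(\eta;f)=\sum_{j=1}^n\frac{(\omega f)(Y_{i,j-1})}{S(Y_{i,j-1};\eta)}\big(|\Delta_jY_i|^2\wedge1\big).
\]
Since $Q_i(\eta_0;f)\approx\tau_iO_i(f)$, cross-multiplication eliminates $\tau_i$. We let $\wh\eta$ minimize
\begin{equation}\label{eq:etahat}
\sup_{\|f\|_{H^3}\le1}\Big|\frac1{N_0}\sum_{i\le N_0}\big\{Q_i(\eta;f)O_i(1)-Q_i(\eta;1)O_i(f)\big\}\Big| .
\end{equation}
Let $\wh Y_i$ be the linear interpolation of the observations, and set
\[
\wh\tau_i=\frac1T\sum_{j=1}^n1_{\{Y_{i,j-1}\in J\}}\frac{|\Delta_jY_i|^2\wedge1}{S(Y_{i,j-1};\wh\eta)} .
\]

The construction behind Theorem \ref{thm:main} need not be continuous in $\eta$, so we do not simply plug $\wh\eta$ into $\Psi^\eta$. Instead, let $\widetilde\eta$ maximize $N_0^{-1}\sum_{i\le N_0}\psi_1^\eta(\wh\tau_i,\wh Y_i)$, to within $1/N$, over $|\eta-\wh\eta|<(nN)^{-1/4}$.\footnote{For measurability, restrict the search to a countable subset of $\{(\eta,\Psi^\eta)\}$ that is dense for pointwise convergence. This does not change the supremum.} With $(\wh\psi_{1,i},\wh\psi_{\theta,i}):=\Psi^{\widetilde\eta}(\wh\tau_i,\wh Y_i)$ and sums over $N_0<i\le N$, define
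\begin{equation}\label{eq:ratio}
\wh\theta=\frac{\sum_i\wh\psi_{\theta,i}}{\sum_i\wh\psi_{1,i}},\qquad
\wh V=\frac{N\sum_i(\wh\psi_{\theta,i}-\wh\theta\,\wh\psi_{1,i})^{\otimes2}}{(\sum_i\wh\psi_{1,i})^2}.
\end{equation}

\begin{thm}\label{thm:ratio}
Under \eqref{eq:design} and Assumptions \ref{A:reg}--\ref{A:G}, both $\wh V$ and $\wh V^{-1}$ are $O_p(1)$, and
\[
\sqrt N\,\wh V^{-1/2}(\wh\theta-\theta_0)\cil N_{p_f}(0,I).
\]
If $c$ has no unknown parameter, then $\wh V$ converges in probability to $\E[(\psi_\theta-\theta_0\psi_1)^{\otimes2}]/\E[\psi_1]^2$.
\end{thm}

\subsection{Fixed effects: asymptotic efficiency}\label{sec:eff}

For this subsection we add global conditions. They still allow a drift of linear growth.

\begin{ass}\label{A:eff}~
\begin{enumerate}
\item The functions $a$ and $c$ are smooth on $\R\times\Theta_\eta$, all their derivatives of positive order are bounded, and $c$ is bounded above and away from zero.
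\item The law $G$ has compact support in $\R\times(0,\infty)\times\R^{p_r}$, and $\tau_1$ has a Lebesgue density given $Y_1(0)$.
\item Given $(Y_1(0),\tau_1)=z$, the effect $\al_1$ has a density $g(\al|z)$ with respect to the uniform law $\mu$ on a known box in $\R^{p_r}$, $p_r\ge1$. Moreover $\kappa^{-1}\le g\le\kappa$ for a known $\kappa$.
\end{enumerate}
\end{ass}

No smoothness of $g$ is required. Let $\nu$ be the law of $(Y_1(0),\tau_1)$, and let $F_\eta(y)=\int_{y_0}^y c(u;\eta)^{-1}du$. Under $\pr^\eta_{z,\vp}$ the Lamperti path $X=F_\eta(Y)$ solves $dX=\tau\beta(X)dt+\sqrt\tau\,dw$, where $\beta=(\vp\cdot a/c-\p_yc/2)\circ F_\eta^{-1}$. Its density with respect to the law $W_\tau$ of $\sqrt\tau\,w$ is
\begin{equation}\label{eq:ell}
\ell_{\eta,\theta}(x|z,\al)=\exp\Big(\int_0^{x(T)}\beta(u)du-\frac\tau2\int_0^T(\beta'+\beta^2)(x(t))dt\Big).
\end{equation}
Put $\bar\ell_{\eta,\theta,g}(x|z)=\int\ell_{\eta,\theta}(x|z,\al)g(\al|z)\mu(d\al)$.

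Consider the more informative experiment in which the paths are recorded continuously and $\eta_0$ is known. There $(z,X)$ is observed, and the score for $\theta$ is $\sco=\p_\theta\log\bar\ell_{\eta_0,\theta_0,g}$. The scores for $G$ are $\E[b(z,\al)|z,X]$ with $b$ bounded and centered. The efficient score $\eff(z,\cdot)$ is therefore the componentwise projection of $\sco(z,\cdot)$ onto
\[
\mathcal N_z=\Big\{\psi\in L^2(\bar\ell_{\eta_0,\theta_0,g}\,dW_\tau):\ \int\psi\,\ell_{\eta_0,\theta_0}(\cdot|z,\al)\,dW_\tau=0\ \text{ for $\mu$-a.e. }\al\Big\}.
\]
Set $\mci=\E[\eff^{\otimes2}]$. When $\mci$ is invertible, the convolution theorem \cite[Theorem 25.20]{vdV98} says that the limit law of any regular estimator of $\theta$ is a convolution of $N(0,\mci^{-1})$ with another law. We attain this bound from discrete data in three steps.

\emph{Step 1: continuous records.} Let $n_0=\lceil\sqrt{nN}\rceil$ and $t_l=h\lfloor ln/n_0\rfloor$ for $0\le l\le n_0$. For each individual outside the pilot sample, put $X_l=F_{\wh\eta}(Y(t_l))$ and
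\[
\tau^\circ=\frac1{n_0}\sum_{l=1}^{n_0}\frac{(X_l-X_{l-1})^2}{t_l-t_{l-1}} .
\]
Draw an independent variable $\gamma\sim\chi^2_{n_0}/n_0$. Let $X^\circ$ join the points $(t_l,\sqrt\gamma\,X_l)$ by independent Brownian bridges with variance parameter $\tau^\circ$. The \emph{record} of the individual is $(z^\circ,X^\circ)$, where $z^\circ=(Y(0),\tau^\circ)$.

\emph{Step 2: preliminary estimates.} Split these individuals into four groups of equal size, discarding at most three. Compute $\check\theta$ by \eqref{eq:ratio} from group 1. Fix conditional densities $g_1,g_2,\dots$ with values in $[\kappa^{-1},\kappa]$ that are dense among all such densities in $L^1(\nu\otimes\mu)$ for every $\nu$; step functions of $z$ provide such a sequence. Let $\check g$ maximize the product of $\bar\ell_{\wh\eta,\check\theta,g'}(X_i^\circ|z_i^\circ)$ over group 2 among $g'\in\{g_1,\dots,g_N\}$.

\emph{Step 3: penalized projection.} Let $\check\sco=\p_\theta\log\bar\ell_{\wh\eta,\check\theta,\check g}$. For each $z$, define each component of $\check\psi(z,\cdot)$ as the unique minimizer of
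\begin{equation}\label{eq:pen}
\int(\psi-\check\sco)^2\,\bar\ell_{\wh\eta,\check\theta,\check g}\,dW_\tau
+N\Big(\int\Big|\int\psi\,\ell_{\wh\eta,\check\theta}(\cdot|z,\al)\,dW_\tau\Big|\mu(d\al)\Big)^2 .
\end{equation}
Let $\bar\psi_i$ be the value of $\check\psi1_{\{|\check\psi|\le\sqrt N\}}$ at the $i$th record. Form $\check\theta+(\sum_i\bar\psi_i^{\otimes2})^{-1}\sum_i\bar\psi_i$, with sums over groups 3 and 4. Repeat with groups $(1,2)$ and $(3,4)$ exchanged, and let $\wh\theta^\star$ be the average of the two results.

\begin{thm}\label{thm:eff}
Under \eqref{eq:design} and Assumptions \ref{A:reg}--\ref{A:G} and \ref{A:eff}, the matrix $\mci$ is positive definite. Let $u\in\R^{p_f}$, and let $b$ be bounded with $\int b\,dG=0$. Under the parameters $\eta_0$, $\theta_N=\theta_0+u/\sqrt N$ and $G_N=(1+b/\sqrt N)G$,
\[
\sqrt N(\wh\theta^\star-\theta_N)\cil N_{p_f}(0,\mci^{-1}).
\]
Thus $\wh\theta^\star$ is regular and semiparametrically efficient, even among estimators that use continuous paths and know $\eta_0$.
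\end{thm}

\subsection{Moments of the random effects}\label{sec:mom}

The weight $\rho$ cancels in \eqref{eq:ratio} because $\theta$ is common to all individuals. To estimate the mean or covariance of $\al_i$ one would like $\rho\equiv1$. Whether this is possible depends on the Riccati map. For $\vp^*\in\C^p$, let
\[
\F(\vp^*)=\C[\vp]\big/\big(R_\vp(y)-R_{\vp^*}(y):\ y\in J\big).
\]
The dimension of this algebra is the number of complex solutions $\vp$ of $R_\vp=R_{\vp^*}$, counted with multiplicity. Put $\mathfrak d=\max_{\vp^*}\dim\F(\vp^*)$, which is finite by Lemma \ref{lem:alg}.

\begin{thm}\label{thm:mom}
Fix $\eta$ and $z$. In addition to Assumption \ref{A:reg}, let $a$ and $c$ be real analytic in $y\in\R$ and bounded together with each derivative, with $\inf c>0$.
\begin{enumerate}
\item If $\mathfrak d\le2$, then for every polynomial $P$ there is a functional $\psi$ of the path, with finite moments of all orders, such that $\E_{z,\vp}[\psi]=P(\vp)$ for all $\vp\in\R^p$.
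\item If $\mathfrak d\ge3$, then some coordinate of $\vp$ has no estimator that is unbiased with finite variance on a set of $\vp$ of positive Lebesgue measure.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that paths are recorded continuously, that $z$ is the same for all individuals, and that all of $\vp$ is random with an unknown compactly supported density. In case (1), sample means estimate all moments of $\vp$ at rate $\sqrt N$. In case (2), the gradient of the mean vector is not in the range of the adjoint score operator $\psi\mapsto\E[\psi|\vp]$. Hence the mean vector has no regular $\sqrt N$-estimator \cite[Theorem 25.32]{vdV98}, although it is identified.
\end{rem}

\subsection{Connections to existing results}

Theorem \ref{thm:ratio} gives the rate that \cite{DGS13,DGL18,DM25} obtain for the fixed drift effects under a Gaussian law. Compared with \cite{DM25}, it dispenses with the parametric laws, the independence of the random effects and the boundedness of the coefficients. It asks for more derivatives on $J$.

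Equation \eqref{eq:moment} is a functional differencing restriction in the sense of Bonhomme \cite{Bon12}; see \cite{BJW26} for its relation to the space $\mathcal N_z$. That theory characterizes such restrictions, but informative ones need not exist. Theorem \ref{thm:main} shows that for diffusions they do. When $a_r$ is scalar and has no zeros, one can also divide by $a_r$ and take differences, as is customary for panels. This device does not extend to several effects, and Chamberlain \cite{Cha22} showed that identification can then fail for panels with feedback. Random autoregressive coefficients with finitely many periods are the subject of \cite{PY24,RC26}.

Several ingredients of our proofs are known. Unbiased estimation of natural parameters by integration by parts is classical \cite{Hud78}. The Riccati map governs the bridges of a diffusion and appears in their integration by parts formula \cite{RT02}. Criterion \eqref{eq:pen} is of the type studied in \cite{BW22}. The sample splitting follows \cite{Sch86}, and interpolation by Brownian bridges is standard in the comparison of experiments \cite{BL96}.

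\section{Examples}\label{sec:ex}

\subsection{The Ornstein--Uhlenbeck model}

Let $c=1$ and $e_\vp(y)=\vp_1+\vp_2y$. In \eqref{eq:exc}, $f$ must be constant, so $s_\vp$ must be affine. Hence $\Ex=\{0\}$. Either coefficient can therefore be estimated at rate $\sqrt N$ when the other is random with an unknown law satisfying Assumption \ref{A:G}. Here $R_\vp/2=q_0+q_1y+q_2y^2$, with $2q_0=\vp_1^2+\vp_2$, $q_1=\vp_1\vp_2$ and $2q_2=\vp_2^2$. Away from $\vp_2=0$, the algebraic step of our construction is the identity
\[
\vp_2^4\,(1,\vp_1,\vp_2)=\big(4q_2^2,\ q_1(4q_0q_2-q_1^2),\ 2q_2(4q_0q_2-q_1^2)\big).
\]

\subsection{The neuronal model of Delattre and Masuda}

Model 2 and model (N1) of \cite{DM25} have $a(y)=(y,1)/\sqrt{1+y^2}$ and $c(y;\eta)=\exp(\eta\arctan y)$. Analytic continuation around $y=\mathrm i$ multiplies the elements of $\mce$ and their derivatives by a negative number, and their pairwise products by a positive number. It leaves $f'/f$ unchanged for nonzero $f\in\mce$, and no such $f$ is constant. It follows that $\Ex_\eta=\emptyset$. It also follows that $e_1',e_2'$ are linearly independent modulo the products $e_ke_l$, so that $\vp$ is a linear function of $R_\vp$ and $\mathfrak d=1$. In this model every law $G$ is identified, and all moments of the drift coefficients have unbiased estimators.

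\subsection{Necessity of the exceptional set}\label{sec:tanh}

Let $a_f=\tanh$, $a_r=1$, $c=\tau=1$ and $Y(0)=0$. With respect to Wiener measure, the drift $\tanh$ has density $e^{-T/2}\cosh Y(T)$, and the drifts $\pm1$ have densities $e^{-T/2\pm Y(T)}$. Thus $(\theta,\al)=(1,0)$ gives the same path law as $\theta=0$ with $\al=\pm1$ equally likely. This coincidence is well known \cite{RP81,BL97}. It shows that $\theta$ need not be identified when the coefficients are concentrated on $\Ex$. The three drifts satisfy $R_\vp=1$, so this model also falls under Theorem \ref{thm:mom}(2).

\section{Discussion}\label{sec:disc}

For scalar diffusions with a drift linear in its coefficients, a model for the random effects is not needed to estimate the fixed drift effects at the parametric rate. Means of random coefficients behave differently, and Theorem \ref{thm:mom} separates the two cases that occur.

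The results have limits. Efficiency is proved only under Assumption \ref{A:eff}, and the efficient estimator is a theoretical construction. Theorem \ref{thm:mom} concerns continuous records. The variance of the ratio estimator depends on cutoff functions, whose choice in finite samples we have not studied. Our proofs use the scalar state and the polynomial dependence of the log-likelihood on $\vp$. They do not cover low-frequency sampling or measurement noise.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Generic notation}\label{sec:gen}

Expectations of elements of $\mcb$ depend only on the coefficients in $J$. When computing them we may use \emph{modified coefficients}: these agree with $a$ and $c$ near $\overline J$, are smooth with $c>0$, and are constant in $(y,\eta)$ for large $|y|$.

Fix $\eta$. Let $1,v_1,\dots,v_m$ be a basis of the real span of $1$ and the functions $SR_\vp$, $\vp\in\R^p$, on $J$. Then
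\[
\tfrac12S(y)R_\vp(y)=q_0(\vp)+\sum_{k=1}^mq_k(\vp)v_k(y)
\]
for real polynomials $q=(q_0,\dots,q_m)$ of degree at most two. They have the same linear span as the polynomials $\vp\mapsto R_\vp(y)$, $y\in J$. Let $\mca=\R[q_0,\dots,q_m]\subset\R[\vp]$. Let $\mcr$ be the ring of finite sums $\sum_jf_j(y)Q_j(\vp)$ with real $f_j\in C^\infty(J)$ and $Q_j\in\mca$.

Put $A_k=\tau\int_0^Tv_k(Y(t))dt$ and $\Phi=(Y(T),A_1,\dots,A_m)$. By the formulas of Girsanov and It\^o, on paths contained in $J$ we have $d\pr_{z,\vp}/d\pr_{z,0}=L_\vp(\Phi)$, where
\[
L_\vp(y,A)=\exp\Big(\int_{y_0}^ye_\vp-\tau Tq_0(\vp)-\sum_{k=1}^mq_k(\vp)A_k\Big).
\]
Define $D_0=\frac12S(y)\p_y^2+\sum_kv_k(y)\p_{A_k}$ and $D_k=-\p_{A_k}$ for $k\ge1$. These operators involve neither $z$ nor $\vp$, and
\begin{equation}\label{eq:eigen}
D_kL_\vp=q_k(\vp)L_\vp\quad(0\le k\le m),\qquad\p_yL_\vp=e_\vp(y)L_\vp .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

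\subsubsection{The fibers of the Riccati map}

\begin{lem}\label{lem:alg}~
\begin{enumerate}
\item The $\mca$-module $\R[\vp]$ is generated by $2^p$ elements.
\item Let $\vp^*\in\C^p$ and $y_1\in J$. Let $\delta(y)\in\F(\vp^*)$ be the class of $e_\vp(y)-e_{\vp^*}(y)$, put $\ft=\delta(y_1)$, and normalize $s=s_{\vp^*}$ by $s(y_1)=0$, $s'(y_1)=1$. Then $\ft$ generates the algebra $\F(\vp^*)$, each $1+s(y)\ft$ is invertible, and
\begin{equation}\label{eq:delta}
\delta(y)=s'(y)\,\ft\,(1+s(y)\ft)^{-1}.
\end{equation}
\item If $\vp^*\in\R^p$ and $\dim\F(\vp^*)\ge3$, then $\vp^*\in\Ex_\eta$.
\item The set $\Ex_\eta$ is finite.
\item For $\vp^*\in\R^p\setminus\Ex_\eta$ there is $d\in\mcr$ with $d\ge0$ and $d(\cdot;\vp^*)=1$ such that $d\,P\in\mcr+\mcr\,e_\vp(y)$ for every $P\in\R[\vp]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $p$ points $y_k\in J$ such that $x_k=e_\vp(y_k)$ are linear coordinates for $\vp$. Then $x_k^2=R_\vp(y_k)-e'_\vp(y_k)$ is an element of $\mca$ minus a linear form. By induction on the total degree, the square-free monomials in the $x_k$ generate $\R[\vp]$ over $\mca$. In particular $\dim\F(\vp^*)\le2^p$.

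(2) Write $e_*=e_{\vp^*}$. In $\F(\vp^*)$ we have $\delta'+2e_*\delta+\delta^2=0$, and also $s''=-2e_*s'$. Hence $U=(1+s\ft)\delta-s'\ft$ satisfies $U'=-(2e_*+\delta)U$ and $U(y_1)=0$. So $U=0$, that is, $(1+s\ft)'=\delta\,(1+s\ft)$. Thus $1+s(y)\ft=\exp\int_{y_1}^y\delta$ is invertible, and \eqref{eq:delta} holds. In a finite-dimensional algebra, the inverse of an element is a polynomial in that element. So each $\delta(y)$ is a polynomial in $\ft$, and therefore so is each coordinate of $\vp$.

(3) Evaluation at $\vp^*$ sends $\ft$ to $0$, so $0$ is a root of the minimal polynomial of $\ft$. By (2), this polynomial has degree at least three. Thus $\F(\vp^*)$ maps onto $\C[\ft]/(\ft(\ft-t_1)(\ft-t_2))$ for some $t_1,t_2\in\C$, not necessarily distinct or nonzero. The invertibility in (2) shows that $\Pi=(1+t_1s)(1+t_2s)$ has no zeros. We have
\[
(1+s\ft)\big(1+s(t_1+t_2-\ft)\big)=\Pi-s^2(\ft-t_1)(\ft-t_2).
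\]
So in the quotient, \eqref{eq:delta} reads
\[
\delta=f\,\ft+sf\,\ft(t_1+t_2-\ft),\qquad f:=s'/\Pi .
\]
Since $\delta(y)=\sum_k(\vp_k-\vp_k^*)e_k(y)$, every linear functional of $\delta$ belongs to $\mce$. The elements $\ft$ and $\ft(t_1+t_2-\ft)$ are linearly independent, so $f\in\mce$ and $sf\in\mce$. Finally,
\[
f'/f=-2e_*-(t_1+t_2)f-2t_1t_2\,sf\in\mce .
\]

(4) We claim that, for any finite-dimensional complex space $\mathcal W\subset C^\infty(J)$, only finitely many $k\in\mce$ satisfy $\exp\int_{y_1}^{\cdot}k\in\mathcal W$. The pairs $(k,f)\in\mce\times\mathcal W$ with $f'=kf$ and $f(y_1)=1$ form a complex affine algebraic set. If it is infinite, it contains an irreducible curve. For each $y$, both $K_y=\int_{y_1}^yk$ and $\exp K_y=f(y)$ are regular functions on this curve. If $K_y$ were not constant, it would have a pole on the smooth projective model of the curve. There $\exp K_y$ would have an essential singularity, which is impossible. So every $K_y$ is constant on the curve, and hence so is $(k,f)$. This contradiction proves the claim.

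Let $\vp$ and $f$ satisfy \eqref{eq:exc}. The claim with $\mathcal W=\mce$ leaves finitely many possibilities for $f'/f$. The function $s_\vp'f^2=f(s_\vp f)'-f'(s_\vp f)$ lies in the span of the products $e_ke_l'$, and its logarithmic derivative is $2f'/f-2e_\vp\in\mce$. A second use of the claim leaves finitely many possibilities for $e_\vp$.

(5) By (3), $\dim\F(\vp^*)\le2$. Since $\vp^*$ is real, we may work over $\R$, with the ideal $\mathfrak I\subset\R[\vp]$ generated by the $q_k-q_k(\vp^*)$. The quotient is spanned by $1$ and $\ft$, and $\ft^2=t_1\ft$ for a real $t_1$ (take $t_1=0$ if $\ft=0$). By \eqref{eq:delta}, $\ft=\delta(y)(1+t_1s(y))/s'(y)$ for all $y$.

Let $B_1,\dots,B_{2^p}$ be the generators from (1). There are thus smooth functions $\lambda_j,\lambda_j^*$ such that
\[
B_j(\vp)-\lambda_j(y)-\lambda^*_j(y)e_\vp(y)\in\mathfrak I\qquad\text{for all }y\in J .
\]
The left side has bounded degree, so it is a combination of finitely many fixed elements of $\mathfrak I$ with coefficients smooth in $y$. Each element of $\mathfrak I$ has the form $\sum_lQ_lB_l$ with $Q_l\in\mca$ and $Q_l(\vp^*)=0$. Hence there is a matrix $\mathsf N$ over $\mcr$, vanishing at $\vp=\vp^*$, such that all entries of $(I-\mathsf N)B$ lie in $\mcr+\mcr e_\vp(y)$. Multiplying by the adjugate gives $\det(I-\mathsf N)B_j\in\mcr+\mcr e_\vp(y)$ for all $j$. Take $d=\det(I-\mathsf N)^2$.
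\end{proof}

Part (4) of the lemma is Theorem \ref{thm:main}(1).

\subsubsection{Integration by parts}

Fix $z^*=(y_0^*,\tau^*)\in J\times(0,\infty)$ and $\vp^*\notin\Ex_\eta$, and take $d$ from Lemma \ref{lem:alg}(5). By \eqref{eq:eigen}, for each polynomial $P$ there is a differential operator $\mathcal D_P$ in $(y,A)$, with coefficients in $C^\infty(J)$, such that
\begin{equation}\label{eq:DP}
\mathcal D_PL_\vp=d(y;\vp)P(\vp)L_\vp\qquad\text{for all }z,\vp .
\end{equation}
We now transfer this operator to the path.

Let $F$ be a fixed primitive of $1/c$, and identify a path $y(\cdot)$ in $J$ with $x=F\circ y$. Let $W^z$ be the law of $F(y_0)+\sqrt\tau\,w$. On such paths, $\pr_{z,0}$ has the $W^z$-density
\[
\lambda(\tau,x)=\exp\Big(\int_{x(0)}^{x(T)}\beta_0-\frac\tau2\int_0^T(\beta_0'+\beta_0^2)(x(t))dt\Big),\qquad\beta_0=-\tfrac12c'\circ F^{-1}.
\]
Choose smooth functions $u_0,\dots,u_m\ge0$ with disjoint interval supports in $(0,T]$, such that $\int_0^T\dot u_l^2dt=1$ and $u_0(T)>0$. Let $\nabla_l$ be the derivative of a functional of $x$ in the direction $u_l$. Set
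\[
\zeta_l(x)=\dot u_l(T)x(T)-\int_0^T\ddot u_l\,x\,dt,\qquad x^\perp=x-\sum_l\zeta_l(x)u_l .
\]
Under $W^z$ we have $\zeta_l=\int\dot u_l\,dx$. So $\zeta\sim N_{m+1}(0,\tau I)$ is independent of $x^\perp$, and $\nabla_l$ is the derivative in $\zeta_l$ at fixed $x^\perp$.

The functions $v_1',\dots,v_m'$ are linearly independent, so there are $y_1,\dots,y_m\in J$ with $\det(v_k'(y_l))\ne0$. Choose a continuous path in $J$ that starts at $y_0^*$, equals $y_l$ on the support of $u_l$ for $1\le l\le m$, and visits $p$ points at which the vectors $e(y)$ are linearly independent. Let $x^*$ be its image under $F$. Consider the matrix $\Xi=(\nabla_l\Phi_k)_{0\le k,l\le m}$ at $(\tau^*,x^*)$. Its entry $\nabla_l\Phi_0=c(y(T))u_l(T)$ is nonzero exactly for $l=0$. For $k,l\ge1$ its entry is $\tau^*v_k'(y_l)c(y_l)\int u_l$. So $\Xi$ is invertible there.

Take a ball around $(\tau^*,x^*)$ on which $\tau$ is bounded away from zero, the paths stay in a compact subset of $J$, the matrix $\Xi^{-1}$ is bounded, and $\int_0^T(Se^{\otimes2})(y(t))dt$ is uniformly positive definite. On this ball, $\Phi$, $\Xi^{-1}$, $\lambda^{\pm1}$, $\zeta$ and all their $\nabla$-derivatives are bounded and Lipschitz. Let $\mathcal C$ be the class of functionals supported in the concentric ball of half the radius whose $\nabla$-derivatives of all orders $\ge0$ are bounded and Lipschitz. Then $\mathcal C\subset\mcb$, and $\mathcal C$ is stable under multiplication by smooth functions of $y(T)$. It is also stable under
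\[
\chi\mapsto\p_k^*\chi:=-\lambda^{-1}\sum_l\Big(\nabla_l-\frac{\zeta_l}\tau\Big)\big((\Xi^{-1})_{lk}\,\lambda\chi\big).
\]
For smooth $f$, the chain rule gives $(\p_kf)(\Phi)=\sum_l(\Xi^{-1})_{lk}\nabla_l(f\circ\Phi)$. Integration by parts in $\zeta$, in which $\chi$ has compact support, therefore yields
\begin{equation}\label{eq:ibp}
\E_{z,0}[\chi\,(\p_kf)(\Phi)]=\E_{z,0}[(\p_k^*\chi)\,f(\Phi)],\qquad\chi\in\mathcal C .
\end{equation}

Take $\chi=\chi_1(\tau,x^\perp)\chi_2(\zeta)\in\mathcal C$, where $\chi_1\ge0$ is a Lipschitz bump, $\chi_2\ge0$ is a smooth bump, and $\chi(\tau^*,x^*)>0$. Repeated use of \eqref{eq:ibp} produces $\psi^*_P\in\mathcal C$, free of $\vp$, such that $\E_{z,0}[\psi_P^*L_\vp(\Phi)]=\E_{z,0}[\chi\,(\mathcal D_PL_\vp)(\Phi)]$. By \eqref{eq:DP},
\[
\E_{z,\vp}[\psi_P^*]=\rho^*(z,\vp)P(\vp),\qquad\rho^*(z,\vp):=\E_{z,\vp}[\chi\,d(Y(T);\vp)]\ge0 .
\]
The function $\rho^*$ is continuous by dominated convergence. It is positive at $(z^*,\vp^*)$, because $d(\cdot;\vp^*)=1$ and $x^*$ lies in the support of $W^{z^*}$. The uniform positive definiteness on the ball gives
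\begin{equation}\label{eq:tail}
\rho^*(z,\vp)\le C\exp(-|\vp|^2/C).
\end{equation}

Countably many of the open sets $\{\rho^*>0\}$ cover $J\times(0,\infty)\times(\R^p\setminus\Ex_\eta)$. Denote the corresponding objects by $\rho^{(j)}$ and $\psi_P^{(j)}$. Choose $\epsilon_j>0$ with $\epsilon_j\|\psi_P^{(j)}\|\le2^{-j}$ for all monomials $P$ of degree at most $j$. Put $\rho=\sum_j\epsilon_j\rho^{(j)}$, define $\psi_P=\sum_j\epsilon_j\psi_P^{(j)}$ for monomials, and extend linearly. This proves (2).

On paths contained in $J$, the pair $z$ is a function of the path, through its initial value and quadratic variation. Hence the path law determines $\int1_B(z)P(\vp)\rho^{(j)}d\Gamma$ for all Borel sets $B$, all $P$ and all $j$. By \eqref{eq:tail}, these moments determine the measures $\rho^{(j)}\Gamma$. This proves (3).\qed

\subsection{Proof of Theorem \ref{thm:ratio}}

\subsubsection{Discretization and the diffusion parameter}

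We drop the index $i$. Put $\varsigma_j=|\Delta_jY|^2\wedge1-\tau hS(Y_{j-1};\eta_0)$. Let $\E_{j-1}$ denote expectation given the random effects and the path up to time $(j-1)h$. On $\{Y_{j-1}\in J\}$,
\begin{equation}\label{eq:step}
|\E_{j-1}[\varsigma_j]|+\E_{j-1}[\varsigma_j^2]\lesssim\Lambda^4h^2 .
\end{equation}
To see this, run the equation with modified coefficients from $Y_{j-1}$ for time $h$. Its maximal displacement has fourth moment $O(\Lambda^4h^2)$. By Dynkin's formula applied twice, its squared increment has mean $\tau hS(Y_{j-1};\eta_0)+O(\Lambda^3h^2)$. It coincides with $Y$ unless its displacement exceeds a fixed $\epsilon_0\in(0,1)$, and Markov's inequality then gives \eqref{eq:step}.

Let $k_j$ be uniformly bounded predictable weights in a Hilbert space that vanish when $Y_{j-1}\notin J$. Orthogonality of martingale differences and \eqref{eq:step} give
\begin{equation}\label{eq:sum}
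\E\Big\|\sum_jk_j\varsigma_j\Big\|\lesssim n^{-1/2}.
\end{equation}
If $\Lambda$ is bounded, the same bound holds for the $L^2$-norm.

\begin{lem}\label{lem:eta}
We have $\wh\eta-\eta_0=O_p(n^{-1/2})$. If Assumption \ref{A:eff} also holds, then $\wh\eta-\eta_0=O_p((nN_0)^{-1/2})$.
\end{lem}

\begin{proof}
Norms are those of the Banach algebra $H^3(J)$ and its dual. Let $M(\eta;f)$ be the average in \eqref{eq:etahat}. Put $r_\eta=S(\cdot;\eta_0)/S(\cdot;\eta)-1$ and $Z_i(f)=Q_i(\eta_0;f)-\tau_iO_i(f)$. By \eqref{eq:sum}, $\E\|Z_i\|\lesssim n^{-1/2}$. Since $Q_i(\eta;f)=Q_i(\eta_0;f+fr_\eta)$, we have, uniformly in $\eta$,
\[
M(\eta;r_\eta)-M(\eta_0;r_\eta)=\mathbb B_N(r_\eta)+O_p(n^{-1/2})\|r_\eta\|^2,
\]
where $\mathbb B_N(f)=N_0^{-1}\sum_{i\le N_0}\tau_i\{O_i(f^2)O_i(1)-O_i(f)^2\}$.

The unit ball of $H^3(J)$ is totally bounded in the supremum norm. So $\mathbb B_N$ converges in probability, uniformly on this ball, to
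\[
\mathbb B(f)=\frac12\E\Big[\tau\int_0^T\!\!\int_0^T\omega(Y(s))\omega(Y(t))\{f(Y(s))-f(Y(t))\}^2ds\,dt\Big].
\]
A path started in $J$ visits any two points of $J$ with positive probability. Hence $\mathbb B(f)>0$ unless $f$ is constant. By Assumption \ref{A:eta}, the compact closure of $\{r_\eta/|\eta-\eta_0|\}$ in $C(\overline J)$ contains no constant. Thus $\mathbb B(r_\eta)\gtrsim|\eta-\eta_0|^2$, while $\|r_\eta\|\lesssim|\eta-\eta_0|$. With probability tending to one, it follows that
\[
|\wh\eta-\eta_0|\lesssim\|M(\wh\eta;\cdot)\|+\|M(\eta_0;\cdot)\|\le2\|M(\eta_0;\cdot)\| .
\]
Now $M(\eta_0;f)$ is the average of $Z_i(f)O_i(1)-Z_i(1)O_i(f)$. This proves the first claim.

Under Assumption \ref{A:eff} these i.i.d.\ summands have squared norm of mean $O(1/n)$. Since $N_0\le n$ eventually, it suffices to show $|\E[Z(f)O(f^*)]|\lesssim\|f\|\|f^*\|/n$. Let both norms be one. By the Markov property, $\E_j[O(f^*)]$ is a bounded variable known at time $(j-1)h$ plus a function $U_j(Y_j)$. The $C^2$-norm of $U_j$ is uniformly bounded, since the first two derivatives of the stochastic flow have bounded moments. On $\{Y_{j-1}\in J\}$, the conditional means of $\varsigma_j$, $\varsigma_j\Delta_jY$ and $|\varsigma_j||\Delta_jY|^2$ are all $O(h^2)$. Taylor's formula gives $\E_{j-1}[\varsigma_jO(f^*)]=O(h^2)$, and we sum over $j$.
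\end{proof}

Let $\epsilon_i$ be the supremum of $|\psi(\wh\tau_i,\wh Y_i)-\psi(\tau_i,Y_i)|$ over the unit ball of $\mcb$. It vanishes unless all observations of $Y_i$ lie in $J$. In that case it is at most $|\wh\tau_i-\tau_i|+\|\wh Y_i-Y_i\|_\infty\wedge2$. The first term is bounded by a sum of the form \eqref{eq:sum} plus $C\tau_i|\wh\eta-\eta_0|$. For the second, stop the displacement over each sampling interval when it reaches $\epsilon_0$. It is then a drift of size $O(\Lambda h)$ plus a martingale with bracket $O(\Lambda h)$. The maximum of these $n$ displacements has mean $O(\sqrt{\log n/n})$ by the exponential martingale inequality. By Lemma \ref{lem:eta} and \eqref{eq:design},
\begin{equation}\label{eq:disc}
\frac1{N_0}\sum_{i\le N_0}\epsilon_i+\frac1N\sum_{i>N_0}\epsilon_i=O_p\big(\sqrt{\log n/n}\big)=o_p(N^{-1/2}).
\end{equation}

\subsubsection{Asymptotic normality}

For $\psi$ in the unit ball of $\mcb$,
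\begin{equation}\label{eq:lip}
|\E^\eta_{z,\vp}[\psi]-\E^{\eta_0}_{z,\vp}[\psi]|\lesssim(1+\tau)(1+|\vp|)\,|\eta-\eta_0| .
\end{equation}
Indeed, for the modified coefficients and $y_0\in J$, the maps $F_\eta^{-1}$ and $F_{\eta_0}^{-1}$ differ uniformly by $O(|\eta-\eta_0|)$. The corresponding functions $\beta$ differ uniformly by $O((1+|\vp|)|\eta-\eta_0|)$. Girsanov's theorem and Pinsker's inequality bound the total variation distance between the two Lamperti paths, and \eqref{eq:lip} follows.

By Theorem \ref{thm:main} and Assumption \ref{A:G}, $\bar\rho:=\E[\psi_1^{\eta_0}]>0$. By Lemma \ref{lem:eta}, $\eta_0$ is a candidate for $\widetilde\eta$ with probability tending to one. The law of large numbers holds uniformly over bounded Lipschitz balls on a separable metric space \cite[Theorems 11.3.3 and 11.4.1]{Dud02}. Together with \eqref{eq:disc}, this shows that, with probability tending to one, $\widetilde\eta$ lies in
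\[
\mathsf H_N=\big\{\eta:\ |\eta-\eta_0|\le2(nN)^{-1/4},\ \E[\psi_1^\eta]\ge\bar\rho/2\big\}.
\]
By \eqref{eq:disc} we may replace $(\wh\tau_i,\wh Y_i)$ by $(\tau_i,Y_i)$ in \eqref{eq:ratio}. For $i>N_0$ these are independent of $\widetilde\eta$. So it suffices to treat an arbitrary deterministic sequence $\eta_N\in\mathsf H_N$ in place of $\widetilde\eta$.

By \eqref{eq:moment} and \eqref{eq:lip},
\[
\E[\psi_\theta^{\eta_N}-\theta_0\psi_1^{\eta_N}]=O((nN)^{-1/4})=o(N^{-1/2}).
\]
By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $\Psi^{\eta_N}$ converges pointwise to some $(\psi_1,\psi_\theta)$. The limit satisfies $\E[\psi_1]\ge\bar\rho/2$ and, by \eqref{eq:lip}, identity \eqref{eq:moment} at $\eta_0$. The summands are uniformly bounded. So along this subsequence $\sqrt N(\wh\theta-\theta_0)\cil N(0,V)$ and $\wh V\to V$ in probability, where
\[
V=\E[(\psi_\theta-\theta_0\psi_1)^{\otimes2}]/\E[\psi_1]^2 .
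\]

It remains to show that $V$ is positive definite. Suppose that $u\cdot(\psi_\theta-\theta_0\psi_1)=0$ a.s. The laws $\pr_{z,\vp}$, $\vp\in\R^p$, are equivalent on paths contained in $J$. So the same holds a.s.\ under $(\theta,G)$ for every $\theta$, and \eqref{eq:moment} gives $u\cdot(\theta-\theta_0)\,\E_{\theta,G}[\psi_1]=0$. The last factor is continuous in $\theta$ and positive at $\theta_0$. Hence $u=0$.\qed

\subsection{Proof of Theorem \ref{thm:eff}}

Under Assumption \ref{A:eff}, $\beta$ has linear growth, and its derivatives in the state and the parameters have polynomial growth. Hence $\sup_t|X(t)|$ and the parameter derivatives of $\log\ell_{\eta,\theta}$ have moments of all orders, uniformly on compact parameter sets. In particular, $(\eta,\theta)\mapsto\ell_{\eta,\theta}^{1/2}$ is continuously differentiable in $L^2(\mu\otimes W_\tau)$, with derivative bounded locally uniformly in $z$. We write $\ell=\ell_{\eta_0,\theta_0}$, $\bar\ell=\bar\ell_{\eta_0,\theta_0,g}$, $\dot\sco=\p_\theta\log\ell_{\eta_0,\theta_0}$ and $W=W_\tau$.

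We use Theorem \ref{thm:main} twice. First, the components of $\psi=\psi_\theta^{\eta_0}-\theta_0\psi_1^{\eta_0}$ lie in $\mathcal N_z$ for all $z$. Differentiating $\E_{\theta,G}[\psi]=(\theta-\theta_0)\E_{\theta,G}[\psi_1^{\eta_0}]$ at $\theta_0$ gives
\[
\E[\psi\,\eff^\top]=\E[\psi\,\sco^\top]=\bar\rho\,I .
\]
So $\mci$ is positive definite. Second, for every $z$ and every bounded $k$,
\begin{equation}\label{eq:complete}
\int k(\al)\ell(\cdot|z,\al)\mu(d\al)=0\quad\Longrightarrow\quad k=0\ \ \mu\text{-a.e.}
\end{equation}
Indeed, enlarge $J$ to contain $y_0$. By \eqref{eq:main}, $k\rho$ is orthogonal to all polynomials in $\al$, and $\rho>0$ outside a finite set.

\subsubsection{The law of the records}

\begin{lem}\label{lem:red}
Apply Step 1 of Section \ref{sec:eff}, with a deterministic $\eta$ in place of $\wh\eta$, to a path with law $\pr^{\eta_0}_{z,\vp}$. Let $\mathbb Q$ be the following law of $(\tau^\circ,X^\circ)$: the ratio $\tau^\circ/\tau$ is $\chi^2_{n_0}/n_0$ conditioned to lie in $[1/2,2]$, and given $\tau^\circ$, the path $X^\circ$ is the Lamperti path under $\pr^{\eta_0}_{z^\circ,\vp}$. Then, uniformly on compact sets of $(z,\vp)$, the squared Hellinger distance between the actual law of $(\tau^\circ,X^\circ)$ and $\mathbb Q$ is
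\[
O\big(n_0^{-1}+n_0|\eta-\eta_0|^2\big).
\]
\end{lem}

\begin{proof}
All steps $t_l-t_{l-1}$ lie between $T/(2n_0)$ and $2T/n_0$.

\emph{The case $\eta=\eta_0$.} Let $\mathbb W$ be the joint law of $(X,\tau^\circ,X^\circ)$ when $X\sim W_\tau$. Under $\mathbb W$ the vector of normalized increments has length $\sqrt{n_0\tau^\circ}$ and an independent uniform direction. After multiplication by $\sqrt\gamma$ it is therefore $N(0,\tau^\circ I)$ given $\tau^\circ$. So $X^\circ\sim W_{\tau^\circ}$ given $\tau^\circ$.

Write $\ell^\tau(x)$ for \eqref{eq:ell}. The actual joint law is $\ell^\tau(X)\mathbb W$. The law $\ell^{\tau^\circ}(X^\circ)\mathbb W$ has the marginal $\mathbb Q$, except for the conditioning on an event of probability $1-O(1/n_0)$. Since
\[
(\sqrt f-\sqrt{f^*})^2\le(f+f^*)\{1\wedge\log^2(f/f^*)\},
\]
it suffices to show that $1\wedge|\log\ell^\tau(X)-\log\ell^{\tau^\circ}(X^\circ)|^2$ has mean $O(1/n_0)$ under both laws.

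Under the first law, $X$ is the diffusion, $\tau^\circ$ is its realized variance, and $\gamma$ is independent. Under the second, $\tau^\circ/\tau\sim\chi^2_{n_0}/n_0$, the path $X^\circ$ is the diffusion with time scale $\tau^\circ$, and $\gamma\tau^\circ$ is its realized variance. Moreover, $X$ then joins the points $X^\circ(t_l)/\sqrt\gamma$ by Brownian bridges with variance parameter $\tau$. In both cases the event $\{\gamma,\tau^\circ/\tau\in[1/2,2]\}$ has probability $1-O(1/n_0)$. On this event, the suprema of both paths have bounded moments, and $\gamma-1$ and $\tau^\circ-\tau$ are $O(n_0^{-1/2})$ in every $L^r$. Comparing each path with its value at the preceding grid point shows that $X(t)-X^\circ(t)$ is also $O(n_0^{-1/2})$ in every $L^r$, uniformly in $t$. The required bound follows from \eqref{eq:ell} and polynomial growth.

\emph{General $\eta$.} The first case applies equally when the path has law $\pr^\eta_{z,\vp}$. By Girsanov's theorem, replacing $\eta$ by $\eta_0$ in the resulting $\mathbb Q$ costs $O(|\eta-\eta_0|^2)$. It remains to compare the laws of $(Y(t_l))_l$ under $\eta$ and $\eta_0$.

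Describe a path by $(y_l)=(Y(t_l))$ and the difference $\mathsf b$ between $F_\eta(Y)$ and its linear interpolation. With respect to Lebesgue measure times the law of the Brownian bridges, the density of this pair is
\[
\ell_{\eta,\theta}(x_\eta+\mathsf b\,|z,\al)\prod_{l=1}^{n_0}\frac{\phi_l\big(F_\eta(y_l)-F_\eta(y_{l-1})\big)}{c(y_l;\eta)} .
\]
Here $x_\eta$ interpolates the $F_\eta(y_l)$, and $\phi_l$ is the $N(0,\tau(t_l-t_{l-1}))$ density. The $\eta$-score of the first factor is bounded in $L^2$. Put $k=(\p_\eta\log c)\circ F_\eta^{-1}$, which is bounded and Lipschitz. Then $\p_\eta F_\eta(y)=-\int_0^{F_\eta(y)}k$. So the score of the $l$th factor of the product is
\[
k(X(t_{l-1}))\Big(\frac{(w(t_l)-w(t_{l-1}))^2}{t_l-t_{l-1}}-1\Big)+O(n_0^{-1/2})\quad\text{in }L^2 .
\]
The leading terms are martingale differences. The Fisher information is thus $O(n_0)$, uniformly in $\eta$. Integrating along the segment from $\eta_0$ to $\eta$ bounds the squared Hellinger distance by $O(n_0|\eta-\eta_0|^2)$.
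\end{proof}

The parameters $(\theta_N,G_N)$ are contiguous to $(\theta_0,G)$, by differentiability in quadratic mean of the model with observed random effects. So the rates of the preliminary estimators remain valid under them. By Lemma \ref{lem:eta},
\[
N\big(n_0^{-1}+n_0|\wh\eta-\eta_0|^2\big)=O_p\big((N/n)^{1/4}\big)=o_p(1).
\]
Given the pilot sample, we may therefore replace the records, at a cost $o_p(1)$ in total variation, by an i.i.d.\ sample from the continuous model $(\eta_0,\theta_N,G_N^\circ)$. Here $G_N^\circ$ arises from $G_N$ on multiplying $\tau$ by an independent factor in $[1/2,2]$ that tends to one. We record three properties. Under $G_N^\circ$, the variable $z$ stays in a fixed compact set $\mathsf Z$. The conditional density of $\al$ given $z$ is at most $2\kappa$ for large $N$. Finally, $G_N^\circ\to G$ in total variation, because $\tau$ has a density given $(Y(0),\al)$ and dilations are continuous in $L^1$.

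\subsubsection{Consistency of $\check g$}

By contiguity we may take $u=0$ and $b=0$. Condition on $(\wh\eta,\check\theta)$. The law of a record in group 2 is within $o_p(1)$ in total variation of $\bar\ell_{\wh\eta,\check\theta,g}\,dW\,d\nu$. The log-likelihood ratios $\log(\bar\ell_{\wh\eta,\check\theta,g_k}/\bar\ell_{\wh\eta,\check\theta,g})$ are bounded by $2\log\kappa$. By Hoeffding's inequality, their sample means for $k\le N$ are uniformly close to minus the corresponding Kullback--Leibler divergences. Each divergence is at most $\kappa^2\|g_k-g\|_{L^1(\nu\otimes\mu)}$, so the one belonging to $\check g$ tends to zero in probability. Pinsker's inequality and the consistency of $(\wh\eta,\check\theta)$ give
\[
\iint|\bar\ell_{\eta_0,\theta_0,\check g}-\bar\ell|\,dW\,d\nu=o_p(1).
\]
For each $z$, the map from mixing densities to mixtures is continuous from the weak* compact set of densities with values in $[\kappa^{-1},\kappa]$ into $L^1(W)$. It is injective by \eqref{eq:complete}. So convergence of the mixtures at $z$ implies weak* convergence of the mixing densities at $z$.

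Now condition on the pilot sample and on groups 1 and 2. By the usual subsequence argument, we may replace $(\wh\eta,\check\theta,\check g)$ by a deterministic sequence such that
\[
\sqrt N(\wh\eta-\eta_0)\to0,\quad\sqrt N(\check\theta-\theta_0)\to\check u,\quad\check g(\cdot|z)\to g(\cdot|z)\ \text{weak* for $\nu$-a.e. }z .
\]

\subsubsection{Convergence of the penalized projection}

Fix such a $z$. Write $\ell_N$, $\bar\ell_N$, $\sco_N$ and $\psi_N$ for the conditional density, the mixture, the score and the minimizer in \eqref{eq:pen}. Then
\begin{equation}\label{eq:dqm}
\sqrt N\big(\sqrt{\ell_N}-\sqrt\ell\big)\to\tfrac12(\check u\cdot\dot\sco)\sqrt\ell\quad\text{in }L^2(\mu\otimes W),
\end{equation}
and $\kappa^{-1}\bar\ell_N\le\int\ell_Nd\mu\le\kappa\bar\ell_N$. Since \eqref{eq:ell} is smooth in the parameters, $\bar\ell_N\to\bar\ell$ and $\sco_N\to\sco$ pointwise. Moreover $|\sco_N|^2\bar\ell_N\le\kappa\int|\p_\theta\log\ell_N|^2\ell_Nd\mu$, and the right side converges in $L^1(W)$. Hence
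\begin{equation}\label{eq:score}
\bar\ell_N^{1/2}\to\bar\ell^{1/2},\qquad\sco_N\bar\ell_N^{1/2}\to\sco\,\bar\ell^{1/2}\qquad\text{in }L^2(W).
\end{equation}

We need the following observation. Let $\chi_N\to\chi$ in $W$-measure, with $|\chi_N|\lesssim\sqrt N$. Then $\chi_N/\sqrt N$ tends to zero boundedly in measure, so \eqref{eq:dqm} gives $\chi_N(\sqrt{\ell_N}-\sqrt\ell)\to0$ in $L^2(\mu\otimes W)$. Thus if one of $\chi_N\sqrt{\ell_N}$ and $\chi_N\sqrt\ell$ converges to $\chi\sqrt\ell$ in this space, both do. In that case
\begin{equation}\label{eq:shift}
\sqrt N\int\chi_N(\ell_N-\ell)\,dW\to\int\chi\,(\check u\cdot\dot\sco)\,\ell\,dW\quad\text{in }L^1(\mu).
\end{equation}
The same holds for $\ell_N^*:=\ell_{\eta_0,\theta_N}$ in place of $\ell_N$, with $u$ in place of $\check u$.

\begin{lem}\label{lem:proj}
We have $\psi_N\bar\ell_N^{1/2}\to\eff\,\bar\ell^{1/2}$ in $L^2(W)$, and $\sqrt N\int\psi_N\ell_N\,dW\to0$ in $L^1(\mu)$.
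\end{lem}

\begin{proof}
We treat one component. For a bounded functional $k$, insert $\chi_N=\eff1_{\{|\eff|\le\sqrt N\}}+k/\sqrt N$ into \eqref{eq:pen}. By the observation, $\chi_N\sqrt{\ell_N}\to\eff\sqrt\ell$. So $\chi_N^2\bar\ell_N$ is uniformly integrable, and by \eqref{eq:score} the first term of \eqref{eq:pen} tends to $\int(\eff-\sco)^2\bar\ell\,dW$. As $\eff\in\mathcal N_z$,
\[
\sqrt N\Big|\int\eff1_{\{|\eff|\le\sqrt N\}}\ell\,dW\Big|\le\int\eff^{\,2}1_{\{|\eff|>\sqrt N\}}\ell\,dW\to0\quad\text{in }L^1(\mu).
\]
With \eqref{eq:shift}, this gives
\[
\sqrt N\int\chi_N\ell_N\,dW\to\int\eff\,(\check u\cdot\dot\sco)\,\ell\,dW+\int k\,\ell\,dW\quad\text{in }L^1(\mu).
\]
By \eqref{eq:complete} and the Hahn--Banach theorem, the functions $\al\mapsto\int k\ell\,dW$ are dense in $L^1(\mu)$. So the limit of the penalty can be made arbitrarily small. The minimum of \eqref{eq:pen} therefore has upper limit at most $\int(\eff-\sco)^2\bar\ell\,dW$.

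In particular $\psi_N\bar\ell_N^{1/2}$ is bounded in $L^2(W)$. Let $\psi\,\bar\ell^{1/2}$ be a weak limit point. For bounded $k(\al)$, the functions $\bar\ell_N^{-1/2}\int k\ell_Nd\mu$ converge pointwise and are bounded by a multiple of $\bar\ell_N^{1/2}$, so they converge in $L^2(W)$. Their inner products with $\psi_N\bar\ell_N^{1/2}$ are $O(N^{-1/2})$, because the penalty is bounded. Hence $\psi\in\mathcal N_z$. Along the subsequence, weak lower semicontinuity gives
\[
\liminf_N\int(\psi_N-\sco_N)^2\bar\ell_N\,dW\ge\int(\psi-\sco)^2\bar\ell\,dW\ge\int(\eff-\sco)^2\bar\ell\,dW .
\]
Comparison with the upper bound shows that $\psi=\eff$, that the norms converge, and that the penalty tends to zero.
\end{proof}

\subsubsection{The one-step estimator}

Let $\bar\psi_N=\psi_N1_{\{|\psi_N|\le\sqrt N\}}$ and $\eff_N=\eff1_{\{|\eff|\le\sqrt N\}}$. By Lemma \ref{lem:proj}, $\psi_N\to\eff$ in measure, and $|\psi_N|^2\int\ell_Nd\mu$ is uniformly integrable. This has two consequences. First, $\bar\psi_N\sqrt{\ell_N}\to\eff\sqrt\ell$ in $L^2(\mu\otimes W)$, since it converges in measure and the norms converge. Second, $\sqrt N\int\bar\psi_N\ell_NdW\to0$ in $L^1(\mu)$, since truncation changes this quantity by at most $\int|\psi_N|^21_{\{|\psi_N|>\sqrt N\}}\ell_NdW$. Applying the observation to both $\ell_N$ and $\ell_N^*$, we obtain
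\begin{align*}
&\bar\psi_N\sqrt{\ell_N^*}\to\eff\sqrt\ell,\qquad\eff_N\sqrt{\ell_N^*}\to\eff\sqrt\ell&&\text{in }L^2(\mu\otimes W),\\
&\sqrt N\int\bar\psi_N\ell_N^*\,dW\to\int\eff\,\dot\sco^\top\ell\,dW\,(u-\check u)&&\text{in }L^1(\mu).
\end{align*}
These limits hold for $\nu$-a.e.\ $z$. The norms of all terms are bounded uniformly in $N$ and $z\in\mathsf Z$, as one sees by inserting $\psi=0$ into \eqref{eq:pen} and using the uniform bound on the left side of \eqref{eq:dqm}.

Integrate with respect to $G_N^\circ$, using its three properties and dominated convergence. Let $\E_N$ denote the expectation for one record. We find that $|\eff_N|^2$ is uniformly integrable under these laws, and that
\[
\E_N[|\bar\psi_N-\eff_N|^2]\to0,\qquad\E_N[\eff_N^{\otimes2}]\to\mci,\qquad\sqrt N\,\E_N[\bar\psi_N]\to\mci(u-\check u).
\]
The last limit uses $\E[\eff\,\dot\sco^\top]=\E[\eff\,\sco^\top]=\mci$. Since $\sqrt N(\check\theta-\theta_N)\to\check u-u$, the update $\theta'$ based on groups 3 and 4 satisfies
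\[
\sqrt N(\theta'-\theta_N)=\mci^{-1}\frac2{\sqrt N}\sum_{i\in\text{groups }3,4}\big\{\eff_N(z_i^\circ,X_i^\circ)-\E_N[\eff_N]\big\}+o_p(1).
\]
The function $\eff_N$ does not depend on the preliminary estimates, so this expansion also holds unconditionally. The other update has the same expansion over groups 1 and 2. Averaging the two and applying the Lindeberg central limit theorem completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:mom}}

By analyticity, the identities of Section \ref{sec:gen} hold on all of $\R$, and $\F(\vp^*)$ does not depend on $J$. We take $y_1=y_0$ in Lemma \ref{lem:alg}(2). Under $\pr_{z,0}$, the variable $Y(T)$ is sub-Gaussian and $A$ is bounded. So $L_\vp(\Phi)^{\pm1}$ has moments of all orders, locally uniformly in $\vp$.

\subsubsection{The case $\mathfrak d\le2$}

Let $\mca_\C=\C[q]$ and $\mathsf M=\C[\vp]/(\mca_\C+\mca_\C\,e_\vp(y_0))$. By Lemma \ref{lem:alg}(1), $\mathsf M$ is a finite $\mca_\C$-module, and every maximal ideal $\mathfrak m$ of $\mca_\C$ is the kernel of evaluation at some $\vp^*\in\C^p$. By Lemma \ref{lem:alg}(2), $\mathsf M/\mathfrak m\mathsf M=\F(\vp^*)/\operatorname{span}(1,\ft)=0$. Nakayama's lemma gives $\mathsf M=0$. Taking real parts, every real polynomial has the form
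\[
P(\vp)=Q_0(q(\vp))+e_\vp(y_0)Q_1(q(\vp)).
\]

Under $\pr_{z,0}$, the vector $\Phi$ is the terminal value of the system $dY=\sqrt\tau c(Y)dw$, $dA=\tau v(Y)dt$, whose coefficients are in $C_b^\infty$. The vectors $(c\p_y)^jv(y_0)$, $j\ge1$, span $\R^m$. Otherwise a nontrivial combination of the analytic functions $v_k$ would be constant. This is H\"ormander's condition at the starting point, so the inverse Malliavin matrix of $\Phi$ has moments of all orders \cite[Section 2.3]{Nua06}. Consequently, for each Malliavin smooth variable $U$ and each multi-index $\mathsf j$, there is $U_{\mathsf j}\in\bigcap_{r<\infty}L^r$ such that
\begin{equation}\label{eq:mall}
\E_{z,0}[U\,\p^{\mathsf j}f(\Phi)]=\E_{z,0}[U_{\mathsf j}\,f(\Phi)]
\end{equation}
for all test functions $f$ \cite[Proposition 2.1.4]{Nua06}. By truncation, \eqref{eq:mall} extends to smooth $f$ whose derivatives grow at most exponentially.

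Let $H_\vp(y)=\exp\int_0^ye_\vp$. The function $L_\vp^\dagger=H_\vp(y_0)L_\vp$ does not depend on $y_0$. By \eqref{eq:eigen}, for every polynomial $Q$,
\[
\E_{z,0}\big[(Q(D)L_\vp^\dagger)(\Phi)\big]=Q(q(\vp))H_\vp(y_0).
\]
Differentiating in $y_0$ along the stochastic flow gives
\[
\E_{z,0}\big[\p_{y_0}\Phi\cdot\nabla(Q(D)L^\dagger_\vp)(\Phi)\big]=e_\vp(y_0)Q(q(\vp))H_\vp(y_0).
\]
Use the first identity with $Q_0$ and the second with $Q_1$. Remove all derivatives by \eqref{eq:mall}, add, and divide by $H_\vp(y_0)$. The result is $\E_{z,0}[\psi L_\vp(\Phi)]=P(\vp)$, where $\psi\in\bigcap_{r<\infty}L^r(\pr_{z,0})$ is a functional of the path that does not depend on $\vp$. H\"older's inequality gives its moments under $\pr_{z,\vp}$.

\subsubsection{The case $\mathfrak d\ge3$}

The function $H(y)=\exp\int_{y_0}^ye_\vp$ solves $\frac12SH''=(q_0+\sum_kq_kv_k)H$ with $H(y_0)=1$ and $H'(y_0)=e_\vp(y_0)$. Hence
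\[
H(y)=H_0(y;q(\vp))+e_\vp(y_0)H_1(y;q(\vp)),
\]
where the fundamental solutions $H_j(y;q)$ are entire in $q\in\C^{m+1}$ and bounded by $C\exp\{C(1+|q|)|y-y_0|\}$. If $\psi$ has finite variance under some $\pr_{z,\vp}$, then $\psi\in L^{3/2}(\pr_{z,0})$. It follows that
\[
\E_{z,\vp}[\psi]=\Upsilon_0(q(\vp))+e_\vp(y_0)\Upsilon_1(q(\vp))
\]
for entire functions $\Upsilon_0,\Upsilon_1$. If this equals $\vp_k$ on a set of positive measure, it does so on all of $\C^p$.

Choose $\vp^*$ with $\dim\F(\vp^*)\ge3$. Entire power series converge in this finite-dimensional algebra, so we may evaluate the identity at the classes of the coordinates. There $q(\vp)$ equals the constant $q(\vp^*)$, and therefore the class of $\vp_k$ lies in $\operatorname{span}(1,\ft)$. If this held for every $k$, then $\delta(y)$ would lie in this span for all $y$. So would
\[
\ft^2=-\delta'(y_0)-2e_{\vp^*}(y_0)\ft .
\]
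Since $\ft$ generates $\F(\vp^*)$, this would give $\dim\F(\vp^*)\le2$, a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{BL97} I. Benjamini and S. Lee. Conditioned diffusions which are Brownian bridges. \emph{J. Theoret. Probab.} 10, 1997.

\bibitem{Bon12} S. Bonhomme. Functional differencing. \emph{Econometrica} 80, 2012.

\bibitem{BJW26} S. Bonhomme, K. Jochmans, and M. Weidner. Orthogonal moments in likelihood models. arXiv:2609.31561, 2026.

\bibitem{BW22} S. Bonhomme and M. Weidner. Minimizing sensitivity to model misspecification. \emph{Quant. Econ.} 13, 2022.

\bibitem{BL96} L. D. Brown and M. G. Low. Asymptotic equivalence of nonparametric regression and white noise. \emph{Ann. Statist.} 24, 1996.

\bibitem{Cha10} G. Chamberlain. Binary response models for panel data: identification and information. \emph{Econometrica} 78, 2010.

\bibitem{Cha22} G. Chamberlain. Feedback in panel data models. \emph{J. Econometrics} 226, 2022.

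\bibitem{CGS13} F. Comte, V. Genon-Catalot, and A. Samson. Nonparametric estimation for stochastic differential equations with random effects. \emph{Stochastic Process. Appl.} 123, 2013.

\bibitem{Del21} M. Delattre. A review on asymptotic inference in stochastic differential equations with mixed effects. \emph{Jpn. J. Stat. Data Sci.} 4, 2021. arXiv:2009.07516.

\bibitem{DGL18} M. Delattre, V. Genon-Catalot, and C. Lar\'edo. Parametric inference for discrete observations of diffusion processes with mixed effects. \emph{Stochastic Process. Appl.} 128, 2018.

\bibitem{DGS13} M. Delattre, V. Genon-Catalot, and A. Samson. Maximum likelihood estimation for stochastic differential equations with random effects. \emph{Scand. J. Stat.} 40, 2013.

\bibitem{DM25} M. Delattre and H. Masuda. Quasi-likelihood inference for SDE with mixed-effects observed at high frequency. arXiv:2508.17910, 2025.

\bibitem{DG16} C. Dion and V. Genon-Catalot. Bidimensional random effect estimation in mixed stochastic differential model. \emph{Stat. Inference Stoch. Process.} 19, 2016.

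\bibitem{DD05} S. Ditlevsen and A. De Gaetano. Mixed effects in stochastic differential equation models. \emph{REVSTAT} 3, 2005.

\bibitem{Dud02} R. M. Dudley. \emph{Real Analysis and Probability}. Cambridge University Press, 2002.

\bibitem{RC26} Estimation of random-coefficient dynamic panel data models with a fixed $T$. Preprint, arXiv:2608.23988, 2026.

\bibitem{GSD20} M. Gro{\ss}e Ruse, A. Samson, and S. Ditlevsen. Inference for biomedical data by using diffusion models with covariates and mixed effects. \emph{J. R. Stat. Soc. Ser. C} 69, 2020.

\bibitem{Hud78} H. M. Hudson. A natural identity for exponential families with applications in multiparameter estimation. \emph{Ann. Statist.} 6, 1978.

\bibitem{NS48} J. Neyman and E. L. Scott. Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1948.

\bibitem{Nua06} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.

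\bibitem{PY24} M. H. Pesaran and L. Yang. Heterogeneous autoregressions in short $T$ panel data models. CESifo Working Paper 10509, revised 2024.

\bibitem{RT02} S. R{\oe}lly and M. Thieullen. A characterization of reciprocal processes via an integration by parts formula on the path space. \emph{Probab. Theory Related Fields} 123, 2002.

\bibitem{RP81} L. C. G. Rogers and J. W. Pitman. Markov functions. \emph{Ann. Probab.} 9, 1981.

\bibitem{Sch86} A. Schick. On asymptotically efficient estimation in semiparametric models. \emph{Ann. Statist.} 14, 1986.

\bibitem{vdV98} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
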